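\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\FI}{\mathbf{FI}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
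\newcommand{\Cech}{\check{\mathrm{C}}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}

\title[Cohomology of $\FI_d$-modules via Grassmannians]{Growth in the cohomology of symmetric groups\\ via divided powers on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20C30, 20J06, 14M15}

\begin{document}

\begin{abstract}
Nagpal and Snowden showed that the cohomology of the symmetric groups with coefficients in a finitely generated $\FI$-module agrees, in large degrees, with a finitely presented module over a divided power algebra. We extend their theorem to $\FI_d$-modules, for all $d$ and over any noetherian ring. The cohomology is built from $d+1$ canonical layers, the $r$th of which comes from the divided power algebra of the tautological bundle on the Grassmannian $\Gr_r(\bk^d)$. Over a field, we deduce that $\dim \rH^t(S_n,M_n)=O(n^e)$ with $e=\lfloor (d+1)^2/4\rfloor-1$, and that this exponent is optimal in every positive characteristic. We also settle Nagpal's conjecture that these dimensions are eventually quasi-polynomial. It holds for the top layer, but is false for every $d\ge2$, and for $d \ge 6$ the dimensions need not even form a $p$-regular sequence. The main tool is a structure theorem for $\FI_d$-modules that was previously known for $d=1$ and in characteristic~$0$.
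\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The main theorem}

Fix a commutative noetherian ring $\bk$. By Nakaoka's theorem \cite{nakaoka}, the cohomology of $S_n$ with trivial coefficients is independent of $n$ in a stable range. Nagpal \cite{nagpal} found that if the coefficients come from a finitely generated $\FI$-module $M$ over a field of characteristic $p$, then stability is replaced by periodicity. Nagpal and Snowden explained this by making
\[
\Gamma^t(M)=\bigoplus_{n\ge0}\rH^t(S_n,M_n)
\]
into a module over the divided power algebra in one variable.

\begin{theorem}[\cite{NS}] \label{thm:NS}
If $M$ is a finitely generated $\FI$-module over $\bk$, then $\Gamma^t(M)$ has a functorial map to a finitely presented graded module over this algebra, and the map is bijective in large degrees.
\end{theorem}

An $\FI$-module is a module over the free twisted commutative algebra on one generator of degree one. With $d$ generators one gets $\FI_d$-modules (\S\ref{ss:tca}), for which $\dim M_n$ may grow exponentially. In \cite[\S1.6]{NS} the problem of extending Theorem~\ref{thm:NS} to $\FI_d$-modules is posed, together with a conjecture of Nagpal: over a field, $\dim\rH^t(S_n,M_n)$ should be eventually a quasi-polynomial of degree at most $d-1$. The purpose of this paper is to give the extension and to decide the conjecture.

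Put $V=\bk^d$, and let $\bD=\Div(V)$ be its divided power algebra. For an $\FI_d$-module $M$, the groups $\Gamma^t(M)$ are the cohomology of an object $\rR\Gamma(M)$ in the derived category $\rD^+(\bD)$ of graded $\bD$-modules (\S\ref{ss:gamma}). Let $\pi\colon\Gr_r\to\Spec\bk$ be the Grassmannian of rank $r$ quotients of $V$, and let $Q$ be the tautological quotient bundle. Call a graded $\Div(Q)$-module {\bf elementary} if it has a finite filtration with quotients $\cF\otimes\Div(Q)$, where each $\cF$ is a coherent sheaf placed in a single degree. Let $\cE_r\subset\rD^+(\bD)$ be the triangulated subcategory generated by the objects $\rR\pi_*\cK$, where $\cK$ is a bounded below complex of quasi-coherent graded $\Div(Q)$-modules with elementary cohomology sheaves.

\begin{theorem}[Main theorem] \label{mainthm}
Let $M$ be a finitely generated $\FI_d$-module over $\bk$. There are exact triangles in $\rD^+(\bD)$, functorial in $M$,
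\[
F_{r-1}(M)\to F_r(M)\to K_r(M)\to \qquad (0\le r\le d),
\]
with $F_{-1}(M)=0$, $F_d(M)=\rR\Gamma(M)$, and $K_r(M)\in\cE_r$. In particular, for all $t$:
\begin{enumerate}
\item $\rH^t(K_0(M))$ is a finitely generated $\bk$-module, and so vanishes in large degrees.
\item $\rH^t(K_d(M))$ is a finitely presented $\bD$-module if $\bD$ is coherent. This is the case if $d=1$ or if $\bk$ is an $\bF_p$-algebra.
\end{enumerate}
\end{theorem}

We call the $K_r(M)$ the {\bf layers}. For $d=1$ there are only two, and the map $\Gamma^t(M)\to\rH^t(K_1(M))$ gives Theorem~\ref{thm:NS}. The intermediate layers are responsible for all the new phenomena below.

\begin{remark}
The divided power algebra in two variables over $\bZ_p$ is not coherent \cite{dp}. This is why the general statement is phrased in terms of $\cE_r$.
\end{remark}

\subsection{Quantitative results}

The main theorem determines the maximal rate of growth of the cohomology. Put
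\[
e_r=r(d+1-r)-1, \qquad e(d)=\max_{1\le r\le d}e_r=\left\lfloor\frac{(d+1)^2}{4}\right\rfloor-1.
\]

\begin{theorem} \label{thm:growth}
Let $\bk$ be a field, and let $d\ge1$ and $t\ge0$.
\begin{enumerate}
\item Every finitely generated $\FI_d$-module $M$ satisfies $\dim\rH^t(S_n,M_n)=O(n^{e(d)})$.
\item If $\bk$ has positive characteristic, there is a finitely generated $\FI_d$-module $M$ with
\[
\limsup_{n\to\infty}\ n^{-e(d)}\dim\rH^t(S_n,M_n)>0.
\]
\end{enumerate}
\end{theorem}

For $d=1,\ldots,6$ the exponent is $0,1,3,5,8,11$. Thus the conjectured exponent $d-1$ is correct exactly when $d\le2$. To our knowledge, no polynomial bound was previously known in positive characteristic for any $d\ge2$.

\subsection{Application: Nagpal's conjecture}

An integer sequence $w(n)$ is {\bf $p$-regular} \cite{AS} if the subsequences $n\mapsto w(p^en+c)$, with $e\ge0$ and $0\le c<p^e$, span a finitely generated abelian group. This class contains the eventual quasi-polynomials, and also many sequences defined by base $p$ digits.

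\begin{theorem} \label{thm:conj}
Let $\bk$ be a field of characteristic $p>0$, and let $t\ge0$.
\begin{enumerate}
\item For any finitely generated $\FI_d$-module $M$, the function $n \mapsto \dim\rH^t(K_d(M))_n$ is eventually a quasi-polynomial of degree at most $d-1$, whose period is a power of $p$.
\item For each $d\ge2$, there is a finitely generated $\FI_d$-module $M$ for which $\dim\rH^t(S_n,M_n)$ is not eventually a quasi-polynomial.
\item For each $d\ge6$, there is one for which $\dim\rH^t(S_n,M_n)$ is not $p$-regular.
\end{enumerate}
\end{theorem}

So in positive characteristic the conjecture holds if and only if $d=1$. The example for (b) is very simple, and its dimensions are given by a formula in the digits of $n$. Part (c) shows that one cannot repair the conjecture by allowing such formulas.

\subsection{Overview of the proofs}

Most of the work goes into Theorem~\ref{thm:structure}, which decomposes the derived category of finitely generated $\FI_d$-modules into pieces coming from induced modules on the $\Gr_r$. In characteristic~$0$ this decomposition is due to Sam and Snowden \cite{symu1}, and we take from them the idea of stratifying by rank and passing to Grassmannians. Their argument uses Schur--Weyl duality and semisimplicity. In positive characteristic, Ganapathy has studied related categories of $\mathbf{GL}$-equivariant modules \cite{gan1} and generic categories \cite{gan2}; he notes in \cite[\S1.3]{gan1} that the $\mathbf{GL}$-equivariant theory of \cite{symu1} has not been carried over.

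Our proof works over any noetherian ring. We invert an $r\times r$ minor by taking a colimit of shifts. Cramer's rule then does two jobs. It supplies contraction operators, which give resolutions by semi-induced modules, and it makes the coordinates of a chart of $\Gr_r$ act on the localized module. The resolutions generalize those of Nagpal \cite{nagpal} for $d=1$. Infinite shifts and induction on derivatives are familiar from the theory of $\FI$-modules \cite{djament,LY,ramos}.

The cohomology of induced modules is computed with the connections of \cite{NS}, which go back to Dold. This proves the main theorem. The number $e_r$ is the dimension of a projective bundle over $\Gr_r$ on which the sheaf cohomology of $\Div^n(Q)$ becomes that of a line bundle. For the lower bound we use Frobenius truncations of symmetric powers, as Gao and Raicu \cite{GR} do on projective space. For Theorem~\ref{thm:conj}(c) we use Cutkosky's construction of a line bundle of irrational volume \cite{cutkosky}. Brenner \cite{brenner} made similar use of irrational asymptotics in Hilbert--Kunz theory.

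\subsection{Open problems}

We do not know whether $\dim\rH^t(S_n,M_n)$ is always $p$-regular when $2\le d\le5$. We also do not give effective bounds for the period in Theorem~\ref{thm:conj}(a), such as \cite{NS} provides for $d=1$.

\subsection{Outline of paper}

We set up notation in \S\ref{s:background} and prove the structure theorem in \S\ref{s:structure}. Theorems~\ref{mainthm} and~\ref{thm:growth} are proved in \S\ref{s:cohomology}, and Theorem~\ref{thm:conj} in \S\ref{s:applications}.

\section{Background on $\FI_d$-modules} \label{s:background}

\subsection{The twisted commutative algebra $\bA(E)$} \label{ss:tca}

Let $Y$ be a separated noetherian scheme. All sheaves are quasi-coherent. An {\bf $S_*$-representation} on $Y$ is a functor $M$ from finite sets and bijections to sheaves on $Y$. We write $M_n=M([n])$, where $[n]=\{1,\ldots,n\}$, and call $M$ coherent if $\bigoplus_nM_n$ is. The tensor product is
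\[
(M\otimes N)(S)=\bigoplus_{S=S'\sqcup S''}M(S')\otimes N(S'').
\]
A plain sheaf is viewed as an $S_*$-representation in degree~$0$.

For a vector bundle $E$, let $\bA(E)$ be the twisted commutative algebra $S\mapsto E^{\otimes S}$. A module over it is an $S_*$-representation $M$ with natural, associative, unital maps $E^{\otimes T}\otimes M(S)\to M(S\sqcup T)$. We call the elements of these finite sets {\bf slots}. Multiplications in disjoint sets of slots commute.

A module is {\bf induced} if it has the form $\bA(E)\otimes W$, and {\bf semi-induced} if it has a finite filtration with induced quotients. It is {\bf finitely generated} if it is a quotient of $\bA(E)\otimes W$ with $W$ coherent.

Put $A=\bA(V)$, and let $x_1,\ldots,x_d$ be the basis of $V$. An $\FI_d$-module is the same as an $A$-module \cite[\S7.2]{catgb}. Letting extra variables act by zero, a finitely generated $\FI_d$-module is also a finitely generated $\FI_{d'}$-module for $d'\ge d$.

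Submodules of finitely generated $\FI_d$-modules over a noetherian ring are finitely generated \cite[\S7.1]{catgb}. Passing to a finite affine cover gives the same statement for $\bA(E)$-modules. We use this freely.

\subsection{Shifts and localization}

The {\bf shift} $\Sigma^jM$ is given by $S\mapsto M(S\sqcup[j])$. It is an exact functor on modules. Multiplication by a section $f$ of $E^{\otimes j}$ in the new slots is a natural map of modules $M\to\Sigma^jM$. Define
\[
M_f=\varinjlim\big(M\xrightarrow{f}\Sigma^jM\xrightarrow{f}\Sigma^{2j}M\to\cdots\big).
\]
The functor $M\mapsto M_f$ is exact. The kernel of $M\to M_f$ consists of the elements killed by a power of $f$, and $M_f=0$ exactly when all elements are of this kind.

\subsection{The rank of a module}

For a sequence $\alpha=(\alpha_1,\ldots,\alpha_r)$ of distinct elements of $[d]$, put
\[
f_\alpha=\sum_{\sigma\in S_r}\sgn(\sigma)\,x_{\alpha_{\sigma(1)}}\otimes\cdots\otimes x_{\alpha_{\sigma(r)}}\in A_r .
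\]
Let $\fa_r\subset A$ be the ideal generated by the $f_\alpha$ with $|\alpha|=r+1$. Then $A=\fa_{-1}\supset\fa_0\supset\cdots\supset\fa_d=0$. A finitely generated $A$-module $M$ has {\bf rank $\le r$} if it is killed by a power of $\fa_r$. Since there are finitely many $f_\alpha$, this is equivalent to $M_{f_\alpha}=0$ for all $\alpha$ of length $r+1$.

\begin{lemma} \label{lem:minors}
Let $\alpha$ and $\beta$ have length $r$.
\begin{enumerate}
\item $f_\alpha\otimes f_\beta-f_\beta\otimes f_\alpha\in\fa_r$.
\item For $i\in\alpha$ and $j\notin\alpha$, let $g_{ij}$ be obtained from $f_\alpha$ by substituting $x_j$ for $x_i$. Then $f_\alpha\otimes x_j-\sum_{i\in\alpha}g_{ij}\otimes x_i\in\fa_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element in (b) is the expansion of $f_{(\alpha,j)}$ along its last slot.

For (a), we may take $\bk=\bZ$. Identify $A_{2r}$ with the polynomials in the entries of a generic $d\times2r$ matrix that are linear in each column. Then $(\fa_r)_{2r}$ is the corresponding part of the ideal of minors of size $r+1$. The quotient by this ideal is torsion-free over $\bZ$ and reduced over $\mathbf{C}$ \cite[Chapter~5]{BV}. It therefore suffices to see that our element vanishes on complex matrices of rank $\le r$. It is a $2\times2$ minor of the $r$th exterior power of the matrix, and this exterior power has rank $\le1$.
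\end{proof}

\section{The structure of $\FI_d$-modules} \label{s:structure}

\subsection{Torsion modules and the derivative} \label{ss:torsion}

In this subsection and the next, $Q$ is any vector bundle of rank $r$ on $Y$, and $B=\bA(Q)$. Antisymmetrization embeds $\det Q$ in $Q^{\otimes r}$. So for a $B$-module $N$ we have a map $\omega\colon N\to\Sigma^rN\otimes(\det Q)^{-1}$. Let $N_\omega$ be the colimit of its iterates, and call $N$ {\bf torsion} if $N_\omega=0$. If $Q$ has a basis $x_1,\ldots,x_r$, then $N_\omega=N_f$ with $f=f_{(1,\ldots,r)}$. Our first goal is the following result.

\begin{theorem} \label{thm:res}
For every finitely generated $B$-module $N$ there is a finite complex
\[
0\to N\to I^0\to\cdots\to I^m\to0
\]
with torsion cohomology, in which each $I^i$ is finitely generated and semi-induced.
\end{theorem}

If $r=0$ then every module is induced, so we assume $r\ge1$. Define $\kappa N$ and the {\bf derivative} $\Delta N$ by the exact sequence
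\[
0\to\kappa N\to Q\otimes N\to\Sigma N\to\Delta N\to0,
\]
where the middle map is multiplication in the new slot. The functor $\Delta$ is right exact. Both $\kappa$ and $\Delta$ commute with $N\mapsto N_\omega$, since the latter is exact and multiplications in disjoint slots commute.

We have $\Sigma(B\otimes W)=(Q\otimes B\otimes W)\oplus(B\otimes\Sigma W)$, and so $\Delta(B\otimes W)=B\otimes\Sigma W$. In particular, $\Delta^{g+1}N=0$ if $N$ is generated in degrees $\le g$.

Let $W$ be concentrated in one degree, and let $L\subset B\otimes W$ be a submodule. The {\bf content} of $L$ is the smallest subrepresentation $W'\subset W$ with $L\subset B\otimes W'$. Locally it is spanned by the coefficients of elements of $L$ with respect to the monomial basis of $B$. It is coherent if $L$ is finitely generated.

\begin{lemma} \label{lem:contract}
\begin{enumerate}
\item For any $B$-module $N$, the module $\kappa N$ is torsion.
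\item If $W$ is in degree $0$ and $L\subset B\otimes W$ has content $W$, then $(B\otimes W)/L$ is torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are local, so choose a basis of $Q$. For $1\le i\le r$ define
\[
\partial_i\colon N(S\sqcup[1])\to N(S\sqcup[r])
\]
as follows. First multiply by $(-1)^{i-1}f_{(1,\ldots,\hat\imath,\ldots,r)}$ in the slots $2,\ldots,r$. Then apply $\sum\sgn(\sigma)\sigma$, summed over representatives for the left cosets of the stabilizer of $1$ in $S_r$. These operators preserve submodules. For $m\in N(S)$ they satisfy
\begin{equation} \label{eq:partial}
\partial_i(x_jm)=\delta_{ij}\,fm.
\end{equation}

(a) If $\sum_jx_jm_j=0$, then \eqref{eq:partial} gives $fm_i=0$ for all $i$.

(b) Let $\sum x_{j_1}\cdots x_{j_n}w_{j_1,\ldots,j_n}$ belong to $L_n$. Apply $\partial_{i_s}$ in slot $s$, for $s=1,\ldots,n$ in turn. By \eqref{eq:partial}, we get $f^nw_{i_1,\ldots,i_n}\in L$. So the quotient is generated by elements killed by powers of $f$.
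\end{proof}

\subsection{Resolutions by semi-induced modules}

\begin{lemma} \label{lem:criterion}
Let $J$ be a $B$-module with $\Delta^{g+1}J=0$ and $\kappa\Delta^iJ=0$ for all $i\ge0$. Then there is a filtration $0=J^{-1}\subset J^0\subset\cdots\subset J^g=J$ in which $J^j/J^{j-1}$ is induced from degree $j$.
\end{lemma}

\begin{proof}
Suppose that $J$ vanishes in degrees $<j$, and let $\phi\colon B\otimes J_j\to J$ be the natural map. We show by descending induction on $i$ that $\Delta^i\phi$ is injective. For $i>j$ its source is zero.

Let $i\le j$, and write $\Delta^i\phi$ as $N'\to N''$. This map is injective in degree $0$: there its source vanishes if $i<j$, and it is the identity of $J_j$ if $i=j$. It gives a map from the first to the second of the exact sequences
\[
Q\otimes N'_n\to N'_{n+1}\to(\Delta N')_n,\qquad 0\to Q\otimes N''_n\to N''_{n+1}\to(\Delta N'')_n .
\]
Since $\Delta^{i+1}\phi$ is injective, injectivity in degree $n$ implies injectivity in degree $n+1$. This completes the induction.

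Let $C=\coker\phi$. The snake lemma gives exact sequences
\[
\kappa\Delta^iJ\to\kappa\Delta^iC\to\Delta^{i+1}(B\otimes J_j)\to\Delta^{i+1}J,
\]
so $\kappa\Delta^iC=0$ for all $i$. Thus $C$ satisfies the hypotheses of the lemma and vanishes in degrees $\le j$. Carrying this out for $j=0,\ldots,g$, we reach a quotient $C$ that vanishes in degrees $\le g$ and has $\Delta^{g+1}C=0$. If $n$ were least with $C_n\ne0$, we would have $(\Delta^{g+1}C)_{n-g-1}=C_n$. Hence $C=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
Let $\delta(N)$ be the least $\delta\ge-1$ such that $\Delta^{\delta+1}N$ is torsion. If $\delta(N)=-1$ then $N$ is torsion and there is nothing to do. Let $\delta=\delta(N)\ge0$. By induction, it is enough to find a map $N\to I$, with $I$ finitely generated and semi-induced, whose kernel is torsion and whose cokernel has smaller $\delta$.

Put $J=N_\omega$. Then $\Delta^{\delta+1}J=(\Delta^{\delta+1}N)_\omega=0$, and $\kappa\Delta^iJ=(\kappa\Delta^iN)_\omega=0$ by Lemma~\ref{lem:contract}(a). So $J$ has a filtration as in Lemma~\ref{lem:criterion}, with $g=\delta$.

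We claim that every finitely generated $N'\subset J^j$ lies in a finitely generated semi-induced submodule $I\subset J^j$ with the following two properties:
\begin{itemize}
\item $I'=I\cap J^{j-1}$ is generated in degrees $<j$;
\item $I/I'=B\otimes W'$, where $W'$ is the content of the image $L$ of $N'$ in $J^j/J^{j-1}$.
\end{itemize}
Indeed, $W'$ is coherent, so we can enlarge $N'$ to a finitely generated $N''\subset J^j$ whose image is exactly $B\otimes W'$. The module $N''\cap J^{j-1}$ is finitely generated. By induction on $j$, it lies in a finitely generated semi-induced $I'\subset J^{j-1}$ generated in degrees $<j$. Now take $I=N''+I'$.

Apply the claim with $j=\delta$ to the image $N'$ of $N$ in $J$. The map $N\to I$ has torsion kernel. Since $\Delta^\delta I'=0$, we have
\[
\Delta^\delta(I/N')=\coker\big(\Delta^\delta L\to B\otimes\Sigma^\delta W'\big).
\]
Here $\Sigma^\delta W'$ lives in degree $0$. The image of this map is obtained from $\Sigma^\delta L$ by projecting to the summand in which $W'$ occupies the $\delta$ new slots. As $L$ is stable under permutations of slots and has content $W'$, the image has content $\Sigma^\delta W'$. By Lemma~\ref{lem:contract}(b) the cokernel is torsion, so $\delta(I/N')<\delta$.
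\end{proof}

\subsection{Comparison with the Grassmannian}

Now let $Y=\Gr_r$, let $Q$ be the tautological quotient, and keep $B=\bA(Q)$. For $\alpha$ of length $r$, let $U_\alpha\subset Y$ be the affine chart on which the $x_i$ with $i\in\alpha$ form a basis of $Q$. For a $B$-module $N$, let $\Cech(N)$ be the alternating \v{C}ech complex of this cover. It is a finite complex of $A$-modules that computes $\rR\pi_*N$, and it is exact in $N$. We extend $\Cech$ to complexes by totalization.

\begin{lemma} \label{lem:cech}
Let $N$ be a finitely generated $B$-module.
\begin{enumerate}
\item Each $\rH^i(Y,N)$ is a finitely generated $A$-module killed by $\fa_r$.
\item For $f=f_\alpha$ with $|\alpha|=r$, the complex $\Cech(N)_f$ is naturally quasi-isomorphic to $N(U_\alpha)_f$. In particular, it is acyclic if $N$ is torsion.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The ideal $\fa_r$ maps to zero in $B$. We prove finite generation for all finitely generated $\bA(V\otimes\cO_Y)$-modules $N$, by descending induction on $i$; the groups vanish for large $i$. Choose an exact sequence $0\to N'\to A\otimes W\to N\to0$ with $W$ coherent. Then $N'$ is finitely generated, and
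\[
A\otimes\rH^i(Y,W)\to\rH^i(Y,N)\to\rH^{i+1}(Y,N')
\]
is exact with finitely generated outer terms.

(b) Let $U\subset U_\beta$ be an affine open. On $U$, the element $f$ acts as $uf_\beta$, where $u$ is a function with non-vanishing locus $U\cap U_\alpha$. The transition maps defining $N(U)_f$ are thus $u$ times $\cO(U)$-linear maps, so $u$ acts invertibly on the colimit. Hence
\[
N(U)_f=N(U)_f[1/u]=N(U\cap U_\alpha)_f.
\]
It follows that $\Cech(N)_f$ is the localization at $f$ of the \v{C}ech complex of the induced cover of $U_\alpha$. The latter complex resolves $N(U_\alpha)$.
\end{proof}

For an $A$-module $M$, let $\pi^*M$ be the quotient of $\cO_Y\otimes M$ by the submodule generated by the action of $\ker(V\otimes\cO_Y\to Q)$. It is a $B$-module, finitely generated if $M$ is, and there is a natural map $M\to\Cech(\pi^*M)$.

\begin{proposition} \label{prop:compare}
Let $M$ be a finitely generated $A$-module killed by $\fa_r$, and let $f=f_\alpha$ with $|\alpha|=r$. Then $M_f\to\Cech(\pi^*M)_f$ is a quasi-isomorphism.
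\end{proposition}

\begin{proof}
Put $N=(\pi^*M)(U_\alpha)$. By Lemma~\ref{lem:cech}(b), we must show that $M_f\to N_f$ is bijective. The coordinate ring of $U_\alpha$ is $P=\bk[z_{ij}]$, with $i\in\alpha$ and $j\notin\alpha$. The module $N$ is the quotient of $P\otimes M$ by the multiples, in any slot, of the elements $\rho_j=x_j-\sum_iz_{ij}x_i$.

With $g_{ij}$ as in Lemma~\ref{lem:minors}, multiplication by $g_{ij}$ on $N$ equals multiplication by $z_{ij}f$. So $f^{|\nu|}(z^\nu\otimes m)=1\otimes g^\nu m$ for any monomial $z^\nu$. This proves surjectivity.

For injectivity we construct a retraction. Write $[m]\in M_f(S)$ for the class of an element $m\in M(S\sqcup[\ell r])$. Define $\tau_{ij}[m]=[g_{ij}m]$, where $g_{ij}$ is placed in the next block of $r$ slots. By Lemma~\ref{lem:minors}(a), these operators are well defined and commute with one another. We thus get maps
\[
P\otimes M(S\sqcup[\ell r])\to M_f(S),\qquad z^\nu\otimes m\mapsto\tau^\nu[m],
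\]
which are compatible as $\ell$ varies. Take any slot in $S\sqcup[\ell r]$, and an element $m$ of $M$ on the remaining slots. The image of $\rho_jm$ is
\[
[x_jm]-\sum_i\tau_{ij}[x_im]=\Big[\Big(f\otimes x_j-\sum_ig_{ij}\otimes x_i\Big)m\Big],
\]
which is zero by Lemma~\ref{lem:minors}(b). So our maps descend to a retraction $N_f(S)\to M_f(S)$.
\end{proof}

\subsection{The structure theorem}

Let $\cD_{\le r}$ be the full subcategory of the bounded derived category of $A$-modules on the objects whose cohomology is finitely generated of rank $\le r$. Thus $\cD_{\le-1}=0$, and $\cD_{\le d}$ contains every finitely generated module. Let $\cD_r$ be the triangulated subcategory generated by the objects $\Cech(B\otimes W)$, with $W$ a coherent $S_*$-representation on $\Gr_r$. By Lemma~\ref{lem:cech}(a), $\cD_r\subset\cD_{\le r}$.

\begin{theorem} \label{thm:structure}
For $0\le r\le d$ we have $\Hom(\cD_{\le r-1},\cD_r)=0$. Every $X\in\cD_{\le r}$ fits into a functorial exact triangle
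\[
X'\to X\to X''\to\qquad\text{with } X'\in\cD_{\le r-1},\quad X''\in\cD_r.
\]
In other words, $\cD_{\le d}=\langle\cD_0,\ldots,\cD_d\rangle$ is a semi-orthogonal decomposition.
\end{theorem}

\begin{proof}
For the vanishing, it suffices to show that any map $\phi\colon T\to N[i]$ in the derived category is zero, where $T$ is finitely generated of rank $\le r-1$, and $N=(B\otimes W)(U)$ for an affine open $U$ contained in some $U_\alpha$. Choose a power $a\in A_j$ of $f_\alpha$ that kills $T$. By naturality, the composite of $\phi$ with $a\colon N[i]\to\Sigma^jN[i]$ factors through $a\colon T\to\Sigma^jT$, so it is zero.

On the other hand, $a\colon N\to\Sigma^jN$ is a split injection of $A$-modules. To split it, project $\Sigma^jN$ to its summand $Q(U)^{\otimes j}\otimes N$, and apply a linear functional on $Q(U)^{\otimes j}$ taking $a$ to $1$. Such a functional exists because one of the coefficients of $a$ in the monomial basis is $1$. Hence $\phi=0$.

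The vanishing implies that triangles of the stated form are functorial when they exist. By the $3\times3$ lemma, it also implies that the objects admitting one form a triangulated subcategory. Now $\cD_{\le r}$ is generated by the finitely generated modules $M$ killed by $\fa_r$, so we may assume that $X$ is such an $M$.

Apply Theorem~\ref{thm:res} to get $\pi^*M\to I^\bullet$, and put $X''=\Cech(I^\bullet)\in\cD_r$. By Proposition~\ref{prop:compare} and Lemma~\ref{lem:cech}(b), both maps
\[
M\to\Cech(\pi^*M)\to X''
\]
become quasi-isomorphisms after localizing at any $f_\alpha$ with $|\alpha|=r$. The fiber $X'$ of the composite has finitely generated cohomology, and so lies in $\cD_{\le r-1}$.
\end{proof}

\section{Cohomology of $\FI_d$-modules} \label{s:cohomology}

\subsection{The functor $\Gamma$} \label{ss:gamma}

For an $S_*$-representation $M$, put $\Gamma(M)=\bigoplus_nM_n^{S_n}$. This functor is lax symmetric monoidal \cite[\S4.1]{NS}, and $\Gamma(\bA(E))$ is $\Div(E)$, the algebra of symmetric tensors under the shuffle product. So $\Gamma$ takes $\bA(E)$-modules to graded $\Div(E)$-modules. Let $\rR\Gamma$ be its right derived functor, with cohomology $\Gamma^t$.

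Let $\cJ$ be an injective $\bA(E)$-module on $Y$. Since $W\mapsto\bA(E)\otimes W$ is exact, $\cJ_n$ is an injective $\cO_Y[S_n]$-module. It is therefore a summand of a module coinduced from the trivial group. Hence $\cJ_n(U)$ has no higher $S_n$-cohomology for any open $U$. It follows that $\Gamma^t(M)_n(U)=\rH^t(S_n,M_n(U))$ for affine $U$.

\subsection{Cohomology of induced modules}

We recall two facts from \cite[\S\S3.2,~4.2]{NS}. Let $R$ be a noetherian ring. A {\bf connection} on a non-negatively graded $\Div(Rx)$-module $H$ is an $R$-linear map $\nabla$ of degree $-1$ with $\nabla x^{[a]}=x^{[a]}\nabla+x^{[a-1]}$ for $a\ge1$.
\begin{itemize}
\item If $H$ has a connection $\nabla$, then $\ker(\nabla)\otimes_R\Div(Rx)\to H$ is an isomorphism.
\item Let $G$ be a finite group and $W$ an $R[G]$-module. Then $\bigoplus_n\rH^t(S_n\times G,W)$ is a $\Div(Rx)$-module, where $x^{[a]}$ acts by inflation to $S_n\times S_a\times G$ followed by corestriction to $S_{n+a}\times G$. Restriction from $S_n$ to $S_{n-1}$ is a connection. For $G=S_m$, Shapiro's lemma identifies this module with $\Gamma^t(\bA(Rx)\otimes W)$, up to a shift in grading.
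\end{itemize}
By Nakaoka's theorem and the Hochschild--Serre spectral sequence, this restriction map is bijective for $n>2t$.

\begin{proposition} \label{prop:induced}
Let $W$ be a coherent $S_*$-representation on $\Gr_r$. Then the $\Div(Q)$-module $H=\Gamma^t(B\otimes W)$ is elementary.
\end{proposition}

\begin{proof}
We may assume $W$ lives in one degree $m$. Work first over an affine open $\Spec R$ on which $Q$ has a basis $x_1,\ldots,x_r$. Then $B=\bigotimes_i\bA(Rx_i)$, and Shapiro's lemma gives
\[
H=\bigoplus_{n_1,\ldots,n_r\ge0}\rH^t(S_{n_1}\times\cdots\times S_{n_r}\times S_m,W).
\]
Regard $B\otimes W$ as an induced $\bA(Rx_i)$-module. By the second fact above, $x_i^{[a]}$ acts by inflation and corestriction in the $i$th factor, and restriction in that factor is a connection $\nabla_i$. Operations in different factors of a product of groups commute. So $\ker\nabla_i$ is stable under $\nabla_j$ and $x_j^{[a]}$ for $j\ne i$.

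Applying the first fact $r$ times gives $H\cong N\otimes_R\Div(Q)$ with $N=\bigcap_i\ker\nabla_i$. The module $N$ lies in the summands with all $n_i\le2t$, and so is finitely generated over $R$.

Globally, let $H^{\le j}$ be the submodule generated in degrees $\le j$, and let $\cF_j$ be the degree $j$ part of $H^{\le j}/H^{\le j-1}$. The local description shows that this filtration is finite, that $\cF_j$ is coherent, and that $\cF_j\otimes\Div(Q)\to H^{\le j}/H^{\le j-1}$ is an isomorphism.
\end{proof}

\subsection{Proof of main theorem}

Put $X_d=M$. Repeated use of Theorem~\ref{thm:structure} gives functorial triangles $X_{r-1}\to X_r\to\Pi_r\to$, with $X_r\in\cD_{\le r}$ and $\Pi_r\in\cD_r$. Define
\[
F_r(M)=\rR\Gamma(X_r),\qquad K_r(M)=\rR\Gamma(\Pi_r).
\]

To see that $K_r(M)\in\cE_r$, it suffices to show that $\rR\Gamma(\Cech(B\otimes W))\in\cE_r$ for coherent $W$. Let $B\otimes W\to\cJ^\bullet$ be an injective resolution of $B$-modules. By \S\ref{ss:gamma}, the terms of $\Cech(\cJ^\bullet)$ are $\Gamma$-acyclic. So
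\[
\rR\Gamma(\Cech(B\otimes W))=\Gamma(\Cech(\cJ^\bullet))=\Cech(\Gamma(\cJ^\bullet))=\rR\pi_*\Gamma(\cJ^\bullet).
\]
The complex $\Gamma(\cJ^\bullet)$ has elementary cohomology by Proposition~\ref{prop:induced}, as required.

For $r=0$ and $r=d$ the Grassmannian is $\Spec\bk$. When $r=0$, an elementary module is a finitely generated $\bk$-module, which gives (a). When $r=d$, an elementary module is finitely presented over $\bD$. If $\bD$ is coherent then the complexes with finitely presented cohomology form a triangulated subcategory, which gives (b).

Coherence for $d=1$ is \cite[Theorem~4.1]{dp}. Suppose $\bk$ is an $\bF_p$-algebra. For a power $q$ of $p$, let $\bD_{<q}$ be the subalgebra generated by the $x_i^{[a]}$ with $a<q$. It is finite over $\bk$, and $\bD$ is free over it with basis $\prod_ix_i^{[qa_i]}$. Since $\bD$ is the union of these noetherian subalgebras, it is coherent. \qed

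\subsection{Bounds on the growth}

For the rest of the paper $\bk$ is a field. For $1\le r\le d$, let $\rho\colon P_r\to\Gr_r$ be the projective bundle with $\rho_*\cO(j)=\Sym^j(Q^*)$. Its dimension is $r(d-r)+r-1=e_r$.

\begin{proof}[Proof of Theorem~\ref{thm:growth}(a)]
By Theorem~\ref{mainthm}, it is enough to show that each $X\in\cE_r$ with $r\ge1$ satisfies $\dim\rH^t(X)_n=O(n^{e_r})$ for all $t$. This property passes to shifts and cones. By the hypercohomology spectral sequence, we are reduced to showing that
\[
\dim\rH^i(\Gr_r,\cF\otimes\Div^nQ)=O(n^{e_r})
\]
for a coherent sheaf $\cF$. The only non-zero direct image of $\cO(-n-r)$ is $\rR^{r-1}\rho_*\cO(-n-r)=\Div^nQ\otimes\det Q$. Hence
\[
\rH^i(\Gr_r,\cF\otimes\Div^nQ)=\rH^{i+r-1}\big(P_r,\ \rho^*(\cF\otimes(\det Q)^{-1})\otimes\cO(-n-r)\big).
\]
Now use the standard bound $\dim\rH^i(P,\mathcal{G}\otimes\cL^n)=O(n^{\dim P})$, valid for any coherent sheaf $\mathcal{G}$ and line bundle $\cL$ on a projective scheme $P$. (See \cite[Example~1.2.33]{laz}. The proof, by writing $\cL$ as a difference of very ample bundles and inducting on dimension, works over any field.)
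\end{proof}

From now on $\bk$ has characteristic $p>0$. The next lemma reduces the construction of examples to the case $t=0$.

\begin{lemma} \label{lem:raise}
Let $M$ be a finitely generated $A$-module and let $t\ge0$. There are a finitely generated $A$-module $M'$ and integers $m\ge0$ and $c\ge1$ such that
\[
\dim\rH^t(S_{n+m},M'_{n+m})=c\dim\rH^0(S_n,M_n)\qquad\text{for all } n\ge0.
\]
\end{lemma}

\begin{proof}
Let $W_0$ be the quotient of the permutation representation $\bk^{2p}$ of $S_{2p}$ by the constant vectors. It has no non-zero invariants. Indeed, if $v$ is invariant modulo constants and $\sigma$ is a transposition, then $\sigma v-v$ is a constant vector with a zero entry, so $\sigma v=v$.

Summing coordinates gives a surjection $W_0\to\bk$. Its kernel $W$ has $\rH^0(S_{2p},W)=0$ and $\rH^1(S_{2p},W)\ne0$. Take $M'=M\otimes W^{\otimes t}$ and $m=2pt$. By Shapiro's lemma and the K\"unneth formula,
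\[
\rH^t(S_{n+m},M'_{n+m})=\rH^0(S_n,M_n)\otimes\rH^1(S_{2p},W)^{\otimes t}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}(b)]
By Lemma~\ref{lem:raise} we may take $t=0$. Choose $r$ with $e_r=e(d)$, and let $M=\rH^0(\Gr_r,B)$. This module is finitely generated by Lemma~\ref{lem:cech}(a), and
\[
\rH^0(S_n,M_n)=\rH^0(\Gr_r,\Div^nQ).
\]

Let $q$ be a power of $p$, and let $T$ be the quotient of $\Sym(Q^*)$ by the $q$th powers of linear forms. Locally $T$ is a truncated polynomial ring. Its top piece is $T_{r(q-1)}\cong(\det Q)^{1-q}$, and multiplication into this piece is a perfect pairing. For $0\le j<q$ we have $T_j=\Sym^j(Q^*)$. So with $n=r(q-1)-j$ we obtain
\[
\Sym^j(Q^*)\otimes(\det Q)^{q-1}\cong T_n^*\subset\Sym^n(Q^*)^*=\Div^nQ.
\]

Fix $a\ge2$ such that $\cL=\cO(1)\otimes\rho^*(\det Q)^a$ is ample on $P_r$, and take $j=\lfloor(q-1)/a\rfloor$. The bundle $\det Q$ has a non-zero section and $P_r$ is integral. Therefore
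\[
\dim\rH^0(S_n,M_n)\ge\dim\rH^0\big(P_r,\cL^j\otimes\rho^*(\det Q)^{q-1-aj}\big)\ge\dim\rH^0(P_r,\cL^j).
\]
For large $q$ the right side is at least a fixed positive multiple of $q^{e_r}$. Since $(q-1)/2\le n\le rq$, the result follows.
\end{proof}

\section{Applications to Nagpal's conjecture} \label{s:applications}

\subsection{Quasi-polynomiality of the top layer}

\begin{proof}[Proof of Theorem~\ref{thm:conj}(a)]
The $\bD$-module $\rH^t(K_d(M))$ is finitely presented by Theorem~\ref{mainthm}(b). It therefore has the form $N\otimes_{\bD_{<q}}\bD$ for some power $q$ of $p$ and some finite dimensional graded $\bD_{<q}$-module $N$. Its Hilbert series is that of $N$ divided by $(1-z^q)^d$.
\end{proof}

\begin{remark}
If $M$ has a finite resolution, on either side, by finitely generated semi-induced $A$-modules, then $M\in\cD_d$ and $\rR\Gamma(M)=K_d(M)$. So the conjecture does hold for such $M$.
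\end{remark}

\subsection{Failure of quasi-polynomiality}

\begin{proof}[Proof of Theorem~\ref{thm:conj}(b)]
It suffices to treat $d=2$ and, by Lemma~\ref{lem:raise}, $t=0$. Let $M=\fa_1$, so that $M_n$ is the kernel of $V^{\otimes n}\to\Sym^nV$. Then $\rH^0(S_n,M_n)$ is the kernel of
\[
\Div^nV\to\Sym^nV,\qquad x_1^{[a]}x_2^{[n-a]}\mapsto\tbinom{n}{a}x_1^ax_2^{n-a}.
\]
Let $n_0,n_1,\ldots$ be the base $p$ digits of $n$. By Lucas's theorem,
\[
\dim\rH^0(S_n,M_n)=n+1-\lambda(n),\qquad\lambda(n)=\prod_i(n_i+1).
\]
Suppose that $\lambda$ is eventually a quasi-polynomial of period $m$. We have $\lambda(mp^e)=\lambda(m)$ for all $e$, so $\lambda$ takes the constant value $\lambda(m)$ on large multiples of $m$. But $\lambda(m+mp^e)=\lambda(m)^2$ for large $e$, and $\lambda(m)\ge2$. This is a contradiction.
\end{proof}

\subsection{Failure of $p$-regularity}

We need an instance of Cutkosky's construction \cite{cutkosky}. We include the computation, to make clear that it is valid in characteristic $p$. Write $h^0$ for the dimension of the space of global sections.

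\begin{lemma} \label{lem:irrational}
Over $\overline{\bF}_p$, there are a smooth projective threefold $Z$ and a line bundle $\cN$ on it such that $h^0(\cN^m)/m^3$ converges to an irrational number.
\end{lemma}

\begin{proof}
Let $E$ be an elliptic curve. On $E\times E$, let $C_1$ and $C_2$ be fibers of the two projections, and let $C_3$ be the diagonal. Put $D_1=C_1+C_2$, which is ample, and $D_2=C_1-C_3$. For $D=iD_1+jD_2$ we have
\[
D^2/2=i^2-ij-j^2,\qquad D\cdot D_1=2i-j.
\]
Let $i,j\ge0$, not both zero, so that $D^2\ne0$. If $D^2<0$ then $h^0(D)=0$, because effective divisors on an abelian surface are nef. If $D^2>0$ then $D\cdot D_1>0$, so $D$ is ample and $h^0(D)=D^2/2$ \cite[\S16]{mumford}.

Let $Z=\mathbf{P}(\cO(D_1)\oplus\cO(D_2))$ and $\cN=\cO(1)$. For $m>0$ we get $h^0(\cN^m)=\sum_{i+j=m}\max(i^2-ij-j^2,0)$. With $\theta=(3-\sqrt5)/2$, it follows that
\[
\lim_{m\to\infty}\frac{h^0(\cN^m)}{m^3}=\int_0^\theta(1-3y+y^2)\,dy=\frac{5\sqrt5-9}{12}. \qedhere
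\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conj}(c)]
It suffices to treat $d=6$. Shifts of $p$-regular sequences are $p$-regular \cite[\S2]{AS}, so by Lemma~\ref{lem:raise} we may take $t=0$. We may also take $\bk=\overline{\bF}_p$. Indeed, a finitely generated module over this field is finitely presented, and so is defined over a finite field. Restricting scalars to $\bF_p$ and then extending them multiplies all dimensions by a constant.

Let $Z$ and $\cN$ be as in Lemma~\ref{lem:irrational}. Choose a very ample $\cH$ such that $\cL=\cH^p\otimes\cN^{-1}$ is very ample and $\cL^p\otimes\cH^{-1}=\cH^{p^2-1}\otimes\cN^{-p}$ is ample. Let $V_1$ be spanned by two sections $u,v$ of $\cL$ whose divisors have no common component. Let $V_2$ be spanned by four sections of $\cH$ with no common zero. Put $V=V_1\oplus V_2$, and
\[
R=\bigoplus_{a,b\ge0}R_{a,b},\qquad R_{a,b}=\rH^0(Z,\cL^a\otimes\cH^b),\qquad R'=\bigoplus_{b\ge0}R_{0,b}.
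\]
Grade these rings by $a+b$, and let the symmetric groups act trivially.

The ring $R'$ is finite over $\Sym(V_2)$. So $\bA(V_1)\otimes R'$ is a finitely generated module over $A=\bA(V_1)\otimes\bA(V_2)$. Let $M$ be the kernel of the multiplication map $\bA(V_1)\otimes R'\to R$. This is a finitely generated $A$-module. Put $w(n)=\dim\rH^0(S_n,M_n)$. Then $w(n)$ is the dimension of the kernel of
\[
\mu_n\colon\bigoplus_{a+b=n}\Div^aV_1\otimes R_{0,b}\to\bigoplus_{a+b=n}R_{a,b},\qquad
u^{[i]}v^{[j]}\otimes s\mapsto\frac{n!}{i!\,j!\,b!}\,u^iv^js.
\]
The function $h(b)=\dim R_{0,b}$ is eventually polynomial. So the dimension $\sum_a(a+1)h(n-a)$ of the source of $\mu_n$ is also eventually polynomial.

Now take $n=q+pq$, with $q$ a power of $p$. The multinomial coefficient is non-zero modulo $p$ exactly when $i+j+b$ is a sum without carries in base $p$. Thus only four bidegrees $(a,b)$ contribute to the image of $\mu_n$.
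\begin{itemize}
\item In bidegree $(0,n)$ the image has dimension $h(n)$.
\item In bidegree $(n,0)$ it is spanned by $u^n$, $u^{pq}v^q$, $u^qv^{pq}$, $v^n$, and has dimension $4$.
\item In bidegrees $(q,pq)$ and $(pq,q)$ it is $u^aR_{0,b}+v^aR_{0,b}$. As $u$ and $v$ have no common component, this space has dimension $2h(b)-h^0(\cH^b\otimes\cL^{-a})$. That is $2h(pq)-h^0(\cN^q)$ in the first case and $2h(q)$ in the second.
\end{itemize}
Hence there is a polynomial $\Phi$ with rational coefficients such that
\begin{equation} \label{eq:w}
w((p+1)p^e)=\Phi(p^e)+h^0(\cN^{p^e})\qquad\text{for all large } e.
\end{equation}

Suppose that $w$ is $p$-regular. Then the sequences $n\mapsto w(p^en)$, for $e\ge0$, are linearly dependent over $\bQ$. Evaluating a dependence at the integers $n=(p+1)p^{e'}$ shows that $e\mapsto w((p+1)p^e)$ satisfies a linear recurrence over $\bQ$. By \eqref{eq:w}, the series $G(z)=\sum_eh^0(\cN^{p^e})z^e$ then belongs to $\bQ(z)$. Abel's theorem gives
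\[
\lim_{e\to\infty}\frac{h^0(\cN^{p^e})}{p^{3e}}=\lim_{z\uparrow p^{-3}}(1-p^3z)G(z)\in\bQ.
\]
This contradicts Lemma~\ref{lem:irrational}.
\end{proof}

\end{document}
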